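\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\pV}{\mathsf{V}}
\newcommand{\pH}{\mathsf{H}}
\newcommand{\B}{\mathcal{B}}
\DeclareMathOperator{\Min}{Min}
\DeclareMathOperator{\Max}{Max}
\DeclareMathOperator{\Av}{Av}

\title{Half-Baxter Tree-like Tableaux}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Baxter tree-like tableaux are defined by two forbidden patterns, and are in bijection with triples of non-intersecting paths and with packed floorplans. We extend the first correspondence to all tree-like tableaux, and obtain a floorplan correspondence when only one pattern is forbidden. The tableaux avoiding one pattern turn out to be counted by the powered Catalan numbers. We give a continued fraction counting them by columns and crossings, and an asymptotic equivalent, which also applies to permutations avoiding $1$-$23$-$4$. Finally, we answer the three questions on alternating permutations left open by Aval, Boussicault, Bouvel, Guibert and Silimbani.
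\end{abstract}

\maketitle

\section{Introduction}

Tree-like tableaux (TLTs) were introduced in~\cite{ABN} as a variant of permutation tableaux and alternative tableaux. There are $n!$ of them in size $n$. Aval, Boussicault, Bouvel, Guibert and Silimbani~\cite{ABBGS} studied the \emph{Baxter TLTs}, which avoid a pattern $\pV$ and its transpose $\pH$. Their main result consists of bijections $\Phi_{\mathcal P}$, $\Phi_{\mathcal F}$ and $\Phi_{\B}$ from Baxter TLTs to three families counted by the Baxter numbers $1,2,6,22,92,\dots$. These are triples of non-intersecting lattice paths, packed floorplans, and inverses of twisted Baxter permutations.

A second sequence plays a part here. The \emph{powered Catalan numbers} $1,2,6,23,105,549,\dots$ \cite[A113227]{oeis} are $p_n=\sum_r c_{n,r}$, where $c_{0,0}=1$, $c_{n,0}=0$ for $n\ge1$, and
\begin{equation}\label{eq:rec}
c_{n,r}=c_{n-1,r-1}+r\sum_{j=r}^{n-1}c_{n-1,j}\qquad(1\le r\le n).
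\end{equation}
Callan~\cite{Callan} proved that they count permutations avoiding $1$-$23$-$4$, as well as valley-marked Dyck paths. They were named and studied further in~\cite{BBGR}, and Beaton and Britt~\cite{BB} recently showed that they count permutations avoiding $23$-$1$-$4$. Concerning their growth, Elizalde~\cite{Eli} gave upper and lower bounds. We know of no asymptotic equivalent in the literature.

Our goal is to remove one of the two hypotheses of~\cite{ABBGS}. We call a TLT \emph{half-Baxter} if it avoids $\pV$, with no condition on $\pH$, and we prove the following.
\begin{itemize}
\item The map $\Phi_{\mathcal P}$ extends to a bijection from \emph{all} TLTs to pairs of paths carrying marks. Half-Baxter TLTs are those with a single mark value per column. Baxter TLTs are those for which these values also increase weakly, and so form a third path (Theorem~\ref{thm:paths}).
\item Half-Baxter TLTs are in bijection with \emph{half-packed floorplans}, and the Baxter ones correspond exactly to packed floorplans (Theorem~\ref{thm:floor}).
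\item There are $p_n$ half-Baxter TLTs of size $n$ (Theorem~\ref{thm:count}), and
\[
p_n\sim\frac{\kappa^{\,n-1}e^{\kappa-n-2}}{\sqrt{2\pi(n+\kappa)}},\qquad\text{where }\kappa(\log\kappa-1)=n
\]
(Theorem~\ref{thm:asym}).
\end{itemize}
The two bijections are direct. They use neither the insertion procedure of~\cite{ABN} nor any prior enumeration, so they also give new proofs in the Baxter case. We do not describe the image of half-Baxter TLTs under the map to permutations that underlies $\Phi_{\B}$. On the permutation side, we settle instead the questions of \cite[Section 6.4]{ABBGS} (Theorem~\ref{thm:alt} and Corollary~\ref{cor:alt}).

Several ingredients come from earlier work. Building a tableau column by column is a standard device for permutation tableaux, see Corteel and Nadeau~\cite{CN}. Our marked pairs of paths, when they have one mark value per column, are a re-encoding of Callan's valley-marked Dyck paths. They are also the marked parallelogram polyominoes mentioned in \cite[A113227]{oeis}. Our treatment of divergent series is in the manner of Bender~\cite{Bender}. The results on alternating permutations rest on the theory of twin binary trees~\cite{DG,LR,Gir}.

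Section~\ref{sec:tlt} defines half-Baxter TLTs. Sections~\ref{sec:paths} and~\ref{sec:floor} contain the bijections with paths and with floorplans. Section~\ref{sec:enum} is devoted to exact and asymptotic enumeration, and Section~\ref{sec:alt} to alternating permutations.

\section{Half-Baxter tree-like tableaux}\label{sec:tlt}

\subsection{Tableaux and crossings}

Ferrers diagrams are drawn in English notation. Rows are numbered from the top and columns from the left.

\begin{definition}[Tree-like tableau]
A \emph{TLT} is a Ferrers diagram with points in some of its cells, subject to three rules. The cell $(1,1)$ holds a point, the \emph{root}. Every other point has either a point above it in its column or a point to its left in its row, but not both. No row and no column is free of points. The \emph{size} of a TLT is its number of points.
\end{definition}

A row is \emph{old} at column $j$ if it has a point in a column $j'<j$. The next observation restates the second rule.

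\begin{observation}\label{obs:col}
For $j\ge2$, the top point of column $j$ lies in a row which is old at $j$. Every other point of the TLT is the leftmost point of its row. In particular, a TLT with $k$ rows and $\ell$ columns has size $k+\ell-1$.
\end{observation}

A \emph{crossing} is a cell with a point above it in its column and a point to its left in its row. Such a cell is necessarily empty. The crossings of column $j$ are thus the cells of that column which lie below its top point and in an old row.

\subsection{The two patterns}

The patterns of~\cite{ABBGS} are
\[
\pV=\begin{pmatrix}*&\bullet\\ \bullet&\circ\\ \circ&\bullet\end{pmatrix},
\qquad
\pH=\begin{pmatrix}*&\bullet&\circ\\ \bullet&\circ&\bullet\end{pmatrix},
\]
where $\circ$ is an empty cell and $*$ an arbitrary cell. A TLT \emph{contains} a pattern if the pattern appears at the intersection of some of its rows and columns. In both patterns, the cells marked $\circ$ are forced to be empty by the three points. This gives the following reformulation.

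\begin{observation}\label{obs:pat}
A TLT contains $\pV$ if and only if some crossing has a point below it in its column. It contains $\pH$ if and only if some crossing has a point to its right in its row.
\end{observation}

\begin{definition}[Half-Baxter TLT]
A TLT is \emph{half-Baxter} if it avoids $\pV$. It is \emph{Baxter} if it avoids both $\pV$ and $\pH$.
\end{definition}

By transposition, our results also describe the TLTs that avoid $\pH$.

\section{Bijection with marked lattice paths}\label{sec:paths}

\subsection{Marked frames}

\begin{definition}[Marked frames]
A \emph{frame} of size $(k,\ell)$ is a pair of sequences $(a_1,\dots,a_\ell)$ and $(b_1,\dots,b_\ell)$ of non-negative integers, each with sum $k-1$, such that
\[
B_j:=b_1+\dots+b_{j-1}\ \le\ A_j:=a_1+\dots+a_{j-1}\qquad(2\le j\le\ell).
\]
A \emph{marking} of the frame consists, for each $2\le j\le\ell$, of integers
\[
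A_j\ge\mu_{j,0}\ge\mu_{j,1}\ge\dots\ge\mu_{j,a_j}\ge B_j .
\]
It is \emph{flat} if $\mu_{j,0}=\mu_{j,a_j}$ for every $j$, and this common value is then written $m_j$. It is \emph{monotone} if it is flat and $m_2\le\dots\le m_\ell$.
\end{definition}

A frame is the same thing as a pair of lattice paths with common endpoints, $N^{a_1}EN^{a_2}\cdots EN^{a_\ell}$ and $N^{b_1}EN^{b_2}\cdots EN^{b_\ell}$, the first weakly above the second. A monotone marking is a third path lying weakly between them, whose $E$ steps have heights $m_2,\dots,m_\ell$. Translate the upper, middle and lower paths so that they start at $(-1,2)$, $(0,1)$ and $(1,0)$. This identifies frames with a monotone marking with the triples of non-intersecting paths of~\cite{ABBGS}.

\subsection{The bijection and its restrictions}

Let $T$ be a TLT with $k$ rows and $\ell$ columns. We define $\Theta(T)$ by the following data.
\begin{itemize}
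\item Column $j$ contains $a_j+1$ points.
\item Apart from the first row, $b_j$ rows have length $j$.
\item For $j\ge2$, number the points of column $j$ from $0$ to $a_j$, going down. Then $\mu_{j,i}$ is the number of rows that are old at $j$ and lie strictly below point $i$.
\end{itemize}
For example, the tableau
\begin{equation}\label{eq:ex}
\begin{matrix}\bullet&\bullet&\circ\\ \bullet&\circ&\bullet\\ \bullet&&\end{matrix}
\end{equation}
has $a=(2,0,0)$, $b=(1,0,1)$ and the flat marking $(m_2,m_3)=(2,1)$. It is half-Baxter and not Baxter.

\begin{theorem}\label{thm:paths}
The map $\Theta$ is a bijection from TLTs with $k$ rows and $\ell$ columns to marked frames of size $(k,\ell)$. Moreover:
\begin{enumerate}
\item for $j\ge2$, column $j$ of $T$ contains $\mu_{j,0}-B_j$ crossings, of which $\mu_{j,0}-\mu_{j,a_j}$ have a point below them;
\item $T$ is half-Baxter if and only if the marking is flat;
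\item $T$ is Baxter if and only if the marking is monotone.
\end{enumerate}
\end{theorem}

\begin{proof}
By Observation~\ref{obs:col}, $a_j$ is the number of rows other than the first whose leftmost point is in column $j$. So the $a_j$ sum to $k-1$, and $A_j+1$ rows are old at $j$. The $B_j$ rows of length less than $j$ are old at $j$ and lie below every cell of column $j$. The first row is old at $j$ and lies below no point. Hence $B_j\le\mu_{j,i}\le A_j$, and $\Theta(T)$ is a marked frame.

Conversely, given a marked frame, we build lists of rows $L_2,\dots,L_{\ell+1}$, ordered from top to bottom. The list $L_2$ has $a_1+1$ rows, each with a point in column $1$. Suppose that $L_j$ has been built, with $A_j+1$ members. Let $t_j$ be the member followed by exactly $\mu_{j,0}$ others, and give it a point in column $j$. To obtain $L_{j+1}$, insert $a_j$ new rows, each with a point in column $j$, so that the $i$-th new row is followed by exactly $\mu_{j,i}$ members of $L_j$. The new rows all come after $t_j$, because $\mu_{j,i}\le\mu_{j,0}$.

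Identify $L_{\ell+1}$ with the $k$ rows of the Ferrers diagram prescribed by $(b_1,\dots,b_\ell)$. A point of column $j$ has at least $B_j$ rows below it, so it lies inside this diagram. The root is present, and every row and column has a point. For $j\ge2$, the top point of column $j$ has a point to its left. Every other non-root point has a point above it and none to its left. We have therefore built a TLT, and its image under $\Theta$ is the given marked frame. Furthermore, if $T$ is any TLT with this image, induction on $j$ shows that $L_j$ is its list of rows old at $j$, with the same points in columns $1,\dots,j-1$. So $\Theta$ is bijective.

There are $\mu_{j,0}$ old rows below the top point of column $j$. Of these, $B_j$ do not reach column $j$, and $\mu_{j,0}-\mu_{j,a_j}$ lie above the last point of that column. This proves (1), and (2) follows from Observation~\ref{obs:pat}.

For (3), assume that the marking is flat. The new rows are then inserted immediately after $t_j$, so $L_j$ and $L_{j+1}$ have the same last $m_j$ members. If $m_{j+1}<m_j$, then $t_{j+1}$ is one of them. Its cell in column $j$ is a crossing with a point to its right, and $T$ contains $\pH$. If instead the marking is monotone, the last $m_j$ members of $L_j$ stay last in all later lists, and they receive no further point. They include the rows of all crossings of column $j$, so $T$ avoids $\pH$.
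\end{proof}

We check next that $\Theta$ extends $\Phi_{\mathcal P}$. The underlying binary tree of a TLT is obtained by joining each non-root point to the nearest point above it or to its left, and vertical edges lead to left children. By \cite[Section 5]{ABBGS}, the upper path of $\Phi_{\mathcal P}(T)$ lists the edges of this tree in depth-first order, with $N$ for left edges and $E$ for right edges. The lower path is the Southeast border of $T$, and the middle path is that of the smallest Ferrers diagram containing the points of $T$. Both borders are taken without their first and last steps.

\begin{proposition}
If $T$ is a Baxter TLT, then $\Theta(T)$ is the triple $\Phi_{\mathcal P}(T)$.
\end{proposition}

\begin{proof}
The lower paths agree by definition. In a Baxter TLT, the two subtrees of the root occupy Baxter TLTs, the left one lying to the left of and below the right one \cite[Section 2.2]{ABBGS}. By induction, the depth-first traversal visits the points column by column, from top to bottom. The upper path is therefore $N^{a_1}EN^{a_2}\cdots EN^{a_\ell}$.

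By the proof of Theorem~\ref{thm:paths}, the last $m_j$ rows of $T$ are the last $m_j$ members of $L_j$, and they have no point in columns $j,\dots,\ell$. The row just above them does have such a point, since it either is $t_j$ or is not old at $j$. So column $j$ of the smallest diagram has $k-m_j$ cells, and the middle paths agree.
\end{proof}

Theorem~\ref{thm:paths} also counts TLTs that contain $\pV$.

\begin{corollary}
Give weight $q$ to each crossing with a point below it, and weight $z$ to every other crossing. The total weight of the TLTs with a given frame is
\[
\prod_{j=2}^{\ell}\ \sum_{\substack{d,g\ge0\\ d+g\le A_j-B_j}}\binom{a_j+d-1}{d}q^dz^g,
\qquad\text{where }\binom{-1}{0}=1.
\]
\end{corollary}

\begin{proof}
Put $g=\mu_{j,a_j}-B_j$ and $d=\mu_{j,0}-\mu_{j,a_j}$. The differences $\mu_{j,i-1}-\mu_{j,i}$ form an arbitrary weak composition of $d$ into $a_j$ parts.
\end{proof}

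\section{Bijection with half-packed floorplans}\label{sec:floor}

\subsection{Half-packed floorplans}

Consider a partition of a rectangle of height $k$ and width $\ell$ into rectangular tiles with integer corners. A \emph{segment} is a maximal straight union of sides of tiles. The partition is \emph{tight} if no four tiles share a point, and each horizontal or vertical integer line through the interior of the rectangle carries exactly one segment. Counting corners shows that there are then $k+\ell-1$ tiles. These partitions are Knuth's tight pavings~\cite{Knuth}.

A \emph{packed floorplan}~\cite{ABBGS} is a partition into $k+\ell-1$ tiles with no \emph{bad pair}. Here a pair of tiles $(\tau,\tau')$ is bad if the Southeast corner of $\tau$ is weakly to the left of and weakly above the Northwest corner of $\tau'$. Packed floorplans are tight \cite[Section 3.1]{ABBGS}.

In a tight partition, let $s_1,\dots,s_k$ be the horizontal segments from top to bottom. We include the top side of the rectangle, which is $s_1$, and exclude the bottom side. Write $[\alpha(s),\beta(s)]\subseteq[0,\ell]$ for the interval of abscissas covered by $s$.

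\begin{definition}[Half-packed floorplans]
A \emph{half-packed floorplan} of size $(k,\ell)$ is a tight partition such that $\alpha(s_{i+1})<\beta(s_i)$ for $1\le i<k$.
\end{definition}

Packed floorplans are half-packed. Indeed, suppose that $\beta(s_i)\le\alpha(s_{i+1})$. Then the tile whose Southeast corner is the right end of $s_i$ forms a bad pair with the tile whose Northwest corner is the left end of $s_{i+1}$.

\begin{theorem}\label{thm:floor}
There is an explicit bijection $\Psi$ from half-Baxter TLTs with $k$ rows and $\ell$ columns to half-packed floorplans of size $(k,\ell)$. The floorplan $\Psi(T)$ is packed if and only if $T$ is Baxter. In that case, the points of $T$ occupy the Northwest cells of the tiles.
\end{theorem}

\subsection{Sweeping a floorplan}

Let $F$ be tight. For $1\le j\le\ell$, let $S_j$ be the list, from top to bottom, of the $s_i$ that cover $[j-1,j]$. For $j\ge2$, let $v_j$ be the vertical segment of abscissa $j-1$. Its upper end is interior to a horizontal segment, which we call $t_j$. No segment crosses $v_j$, and every horizontal segment that starts or stops at abscissa $j-1$ does so in the interior of $v_j$. Hence
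\begin{equation}\label{eq:sweep}
S_{j-1}=X_j\,t_j\,Y_j\,Z_j,\qquad S_j=X_j\,t_j\,Y'_j\,Z_j,
\end{equation}
where $Y_j$ lists the segments that stop at abscissa $j-1$ and $Y'_j$ those that start there. The lower end of $v_j$ is on the first member of $Z_j$, or on the bottom side if $Z_j$ is empty.

Among $s_2,\dots,s_k$, let $a_j$ be the number of segments with $\alpha=j-1$, and $b_j$ the number with $\beta=j$. Put $m_j=B_j+|Z_j|$. The list $X_jt_jZ_j$ has $A_j+1-B_j$ members, so $B_j\le m_j\le A_j$. These numbers thus form a frame with a flat marking, which we denote by $\Gamma(F)$.

\begin{lemma}\label{lem:unique}
Each frame with a flat marking equals $\Gamma(F)$ for exactly one half-packed floorplan $F$.
\end{lemma}

\begin{proof}
The marked frame determines lists $S_1,\dots,S_\ell$ of abstract symbols. Start from a list $S_1$ of $a_1+1$ symbols and apply~\eqref{eq:sweep} with $|Y_j|=b_{j-1}$, $|Z_j|=m_j-B_j$, and $Y'_j$ made of $a_j$ new symbols. This is possible because $|Y_jZ_j|=m_j-B_{j-1}<A_j+1-B_{j-1}=|S_{j-1}|$. Altogether there are $k$ symbols, and each has a well-defined interval $[\alpha,\beta]$.

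Call \emph{arrangement} a total order on the symbols that is compatible with every $S_j$. Given an arrangement, draw the symbols as horizontal segments on successive integer lines, and draw each $v_j$ as described after~\eqref{eq:sweep}. At abscissa $j-1$, the regions on the two sides match except along $v_j$. So all regions are rectangles, and the partition is tight. Every tight $F$ with the given value of $\Gamma(F)$ comes from exactly one arrangement. It remains to show that exactly one arrangement is half-packed.

Let $L_2=S_1$, and obtain $L_{j+1}$ from $L_j$ by inserting the block $Y'_j$ immediately after $t_j$. Thus $L_j$ lists the symbols with $\alpha<j-1$. By induction it is compatible with $S_1,\dots,S_{j-1}$, so $L_{\ell+1}$ is an arrangement. Suppose that $s'$ immediately follows $s$ in $L_{\ell+1}$, and that $\beta(s)\le\alpha(s')=j-1$. Then $s\in L_j$ and $s'\in Y'_j$, and $s'$ immediately follows $s$ in $L_{j+1}$. This forces $s=t_j$, which is impossible since $\beta(t_j)>j-1$. Hence $L_{\ell+1}$ is half-packed.

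Now take any half-packed arrangement, and consider the symbols drawn at heights strictly between the two ends of $v_j$. None of them crosses $v_j$. So each is either of the first kind, with $\beta\le j-1$, or of the second kind, with $\alpha\ge j-1$. A symbol of the first kind cannot be immediately followed by one of the second kind, so all those of the second kind come first. In particular, no symbol with $\alpha<j-1$ lies between $t_j$ and a member of $Y'_j$. By induction on $j$, the order induced on the symbols with $\alpha\le j-1$ is $L_{j+1}$. The arrangement is therefore $L_{\ell+1}$.
\end{proof}

\begin{lemma}\label{lem:packed}
A half-packed floorplan $F$ is packed if and only if the marking of $\Gamma(F)$ is monotone. In that case, $t_j$ is followed by exactly $m_j$ members in the list $L_j$ of the previous proof.
\end{lemma}

\begin{proof}
The block $Z_j$ consists of the last $m_j-B_j$ members of $S_j$. In the same list, $t_{j+1}$ is followed by $|Y_{j+1}Z_{j+1}|=m_{j+1}-B_j$ members. So $t_{j+1}\in Z_j$ if and only if $m_{j+1}<m_j$. When this happens, the lower end of $v_j$ is weakly above the upper end of $v_{j+1}$. These two points are the Southeast corner of one tile and the Northwest corner of another, so $F$ has a bad pair.

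Assume now that the marking is monotone, and let $W_j$ be the set of symbols that follow $t_j$ in $L_j$. We claim that $W_j$ consists of $Z_j$ together with all $B_j$ symbols having $\beta\le j-1$. This is clear for $j=2$. Suppose that it holds for some $j<\ell$. Then $W_j$ is a suffix of $L_{j+1}$ which meets $S_j$ in $Z_j$. Since $t_{j+1}\in S_j\setminus Z_j$, we get $W_j\subseteq W_{j+1}$. The members of $L_{j+1}$ outside $S_j$ all belong to $W_j$, and the members of $S_j$ after $t_{j+1}$ are those of $Y_{j+1}Z_{j+1}$. This proves the claim for $j+1$. In particular $|W_j|=m_j$, and the sets $W_j$ increase with $j$.

Let $\tau$ be a tile with right side on $v_j$, and $\tau'$ a tile with left side on $v_{j'}$, where $j\le j'$. The lower side of $\tau$ lies on the bottom side of the rectangle or on a member of $Y_jZ_j$, and $Y_jZ_j\subseteq W_{j'}$. The upper side of $\tau'$ lies on $t_{j'}$ or on a member of $Y'_{j'}$, and these precede all of $W_{j'}$. So the upper side of $\tau'$ is strictly above the lower side of $\tau$, and the pair is not bad. Any bad pair would be of this form, so $F$ is packed.
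\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:floor}]
Let $\Psi(T)$ be the half-packed floorplan $F$ with $\Gamma(F)=\Theta(T)$. Theorem~\ref{thm:paths} and Lemma~\ref{lem:unique} show that $\Psi$ is a bijection. By Theorem~\ref{thm:paths}(3) and Lemma~\ref{lem:packed}, $F$ is packed exactly when $T$ is Baxter. In that case, the lists $L_j$ of segments are built by the same insertions as the lists $L_j$ of rows. The Northwest corners of abscissa $j-1$ lie on $t_j$ and on the members of $Y'_j$, or on the members of $S_1$ if $j=1$. These correspond to the rows with a point in column $j$.
\end{proof}

For instance, $\Psi$ sends the tableau~\eqref{eq:ex} to the floorplan
\[
\begin{matrix}1&3&3\\ 2&3&3\\ 4&4&5\end{matrix}
\]
in which cells with the same number form a tile. Tiles $2$ and $5$ form a bad pair.

On Baxter TLTs, $\Psi$ and $\Phi_{\mathcal F}$ place the Northwest corners in the same cells, but they are different maps. Under $\Psi$, the abscissas of the right ends of the horizontal segments are, up to order, the row lengths of $T$. This fails for $\Phi_{\mathcal F}$ on the TLT of shape $(3,3,2)$ with points $(1,1)$, $(1,3)$, $(2,1)$, $(2,2)$, $(3,1)$.

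\section{Enumeration}\label{sec:enum}

\subsection{Exact enumeration}

\begin{theorem}\label{thm:count}
There are $c_{n,r}$ half-Baxter TLTs of size $n$ with exactly $r$ rows of maximal length. Hence $p_n$ counts half-Baxter TLTs of size $n$, and also half-packed floorplans with $n$ tiles. If $T$ has size $n(T)$, with $\ell(T)$ columns and $\mathrm{cr}(T)$ crossings, then
\[
1+\sum_{T\text{ half-Baxter}}x^{n(T)}u^{\ell(T)-1}z^{\mathrm{cr}(T)}
=\cfrac{1}{1-\cfrac{x}{1-\delta_0x-\cfrac{x}{1-\delta_1x-\cfrac{x}{1-\delta_2x-\cdots}}}}
\]
where $\delta_h=u(1+z+\dots+z^h)-1$.
\end{theorem}

\begin{proof}
Encode a frame by the word $U^{a_1+1}D^{b_1+1}\cdots U^{a_\ell+1}D^{b_\ell+1}$. This is a bijection from frames with $k+\ell-1=n$ to Dyck paths of semilength $n$. The valleys have heights $A_j-B_j$ for $2\le j\le\ell$, and the last descent has length $r=b_\ell+1$. By Theorem~\ref{thm:paths}, half-Baxter TLTs correspond to Dyck paths in which each valley of height $h$ carries an integer $m_j-B_j\in[0,h]$. This integer is the number of crossings in the corresponding column.

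For $n\ge2$, delete the last peak $UD$. If the last ascent had length at least $2$, we obtain an arbitrary marked path of semilength $n-1$ with last descent of length $r-1$. Otherwise a valley of height $r-1$, with $r$ possible marks, disappears, and we obtain an arbitrary marked path with last descent of length at least $r$. This is the recurrence~\eqref{eq:rec}.

Let $G_h$ be the generating function of Dyck paths, possibly empty, with base line at height $h$, where a valley of height $g$ has weight $\delta_g+1$. Cutting at the returns to the base line gives
\[
G_h=1+\frac{xG_{h+1}}{1-(\delta_h+1)xG_{h+1}}=\frac1{1-xR_h},
\qquad\text{where } R_h=\frac{G_{h+1}}{1-\delta_hxG_{h+1}}.
\]
It follows that
\begin{equation}\label{eq:R}
1/R_h=1-\delta_hx-xR_{h+1},
\end{equation}
and iterating this relation expands $G_0$ as stated.
\end{proof}

For $u=z=1$ the continued fraction can be summed. Define
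\[
K_h(x)=\sum_{m\ge0}\frac1{m!}\prod_{i=0}^{m-1}\frac1{1-(h+i)x}.
\]
Each coefficient of $K_h$ is a convergent sum, so $K_h$ is a formal power series with real coefficients. Its constant term is $e$.

\begin{proposition}\label{prop:K}
We have $\displaystyle\sum_{n\ge0}p_{n+1}x^n=\frac{K_1}{K_0-xK_1}$.
\end{proposition}

\begin{proof}
For $m\ge1$, the term of index $m$ in $K_{h+1}-K_h$ is $\frac{mx}{m!}\prod_{i=0}^m(1-(h+i)x)^{-1}$. Therefore
\[
K_{h+1}-K_h=\frac{xK_{h+2}}{(1-hx)(1-(h+1)x)}.
\]
This says that the series $K_{h+1}/((1-hx)K_h)$ satisfy~\eqref{eq:R} with $\delta_h=h$. That system has a unique solution in formal power series, so $R_0=K_1/K_0$. Finally, $(G_0-1)/x=R_0/(1-xR_0)$.
\end{proof}

\subsection{Asymptotic enumeration}

Let $\kappa=\kappa(n)>e$ be the solution of $\kappa(\log\kappa-1)=n$, so that $\kappa\sim n/\log n$. Put
\[
M_n=\sum_{i\ge1}\frac{i^{\,n+i}}{(i!)^2}.
\]

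\begin{theorem}\label{thm:asym}
As $n\to\infty$,
\[
p_n=e^{-2}M_{n-1}\Bigl(1+O\Bigl(\frac{\log n}{n}\Bigr)\Bigr)
\sim\frac{\kappa^{\,n-1}e^{\kappa-n-2}}{\sqrt{2\pi(n+\kappa)}}.
\]
\end{theorem}

By~\cite{Callan} and~\cite{BB}, the same formula counts the permutations avoiding $1$-$23$-$4$, and those avoiding $23$-$1$-$4$. We begin with estimates on $M_n$.

\begin{lemma}\label{lem:M}
For $c\in\{1,2\}$, we have $M_{n-c}\sim\kappa^{n-c}e^{\kappa-n}/\sqrt{2\pi(n+\kappa)}$. Moreover,
\[
\frac{M_{n-1}}{M_n}=O\Bigl(\frac{\log n}n\Bigr)
\qquad\text{and}\qquad
\sum_{i=0}^nM_iM_{n-i}=O(M_n).
\]
\end{lemma}

\begin{proof}
Let $f(y)=2y+(n-y)\log y$. By Stirling's formula, the term of index $i$ in $M_{n-c}$ is $(2\pi)^{-1}i^{-c-1}e^{f(i)}(1+O(1/i))$, uniformly in $n$. We have
\[
f'(y)=1+\frac ny-\log y,\qquad f''(y)=-\frac{n+y}{y^2},\qquad f'''(y)=\frac{2n+y}{y^3}.
\]
So $f$ is concave, with maximum $f(\kappa)=n\log\kappa+\kappa-n$.

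Put $\omega=\kappa/\sqrt{n+\kappa}$. Then $\omega\to\infty$ and $\omega\log n=o(\kappa)$. For $|y-\kappa|\le\omega\log n$, Taylor's formula gives
\[
f(y)=f(\kappa)-\frac{(y-\kappa)^2}{2\omega^2}+O(n^{-1/2}\log^3n).
\]
The indices in this window thus contribute $(1+o(1))(2\pi)^{-1/2}\omega\kappa^{-c-1}e^{f(\kappa)}$. Outside the window, concavity gives $f(y)\le f(\kappa)-|y-\kappa|\log n/(3\omega)$ for large $n$. The remaining indices contribute $O(\omega e^{f(\kappa)-(\log n)^2/3})$, which is negligible. This proves the equivalent. It follows that $M_{n-2}/M_{n-1}\sim1/\kappa$, which gives the first bound.

By the Cauchy--Schwarz inequality, the sequence $(M_n)$ is log-convex. Hence $M_iM_{n-i}\le M_2M_{n-2}$ for $2\le i\le n-2$. The convolution sum is then at most $2M_0M_n+2M_1M_{n-1}+nM_2M_{n-2}$, which is $O(M_n)$ by the first bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:asym}]
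Write $K_1=\sum\eta_nx^n$ and $K_0=\sum\gamma_nx^n$. For $n\ge1$, the usual formula for Stirling numbers of the second kind reads
\[
[x^n]\prod_{i=1}^m\frac1{1-ix}=\sum_{i=1}^m\frac{(-1)^{m-i}\,i^{\,n+m}}{i!\,(m-i)!}.
\]
This product has coefficient $1/m!$ in $K_1$, and $1/(m+1)!$ in $K_0-1$. Setting $m=i+j$, we obtain the absolutely convergent sums
\[
\eta_n=\sum_{i\ge1}\frac{i^{\,n+i}}{(i!)^2}\sum_{j\ge0}\frac{(-1)^j}{j!}\prod_{s=1}^j\frac{i}{i+s},
\qquad
\gamma_n=\sum_{i\ge1}\frac{i^{\,n+i}}{i!}\sum_{j\ge0}\frac{(-i)^j}{j!\,(i+j+1)!}.
\]
Since $0\le1-\prod_{s=1}^j\frac i{i+s}\le\frac{j(j+1)}{2i}$, the inner sum in $\eta_n$ is $e^{-1}+O(1/i)$. The inner sum in $\gamma_n$ is at most $e/(i+1)!$ in absolute value. Consequently
\[
\eta_n=e^{-1}M_n+O(M_{n-1}),\qquad\gamma_n=O(M_{n-1}).
\]

Write $K_0-xK_1=e+\sum_{n\ge1}d_nx^n$. Then $d_n=\gamma_n-\eta_{n-1}=O(M_{n-1})$, and Proposition~\ref{prop:K} gives
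\begin{equation}\label{eq:conv}
e\,p_{n+1}=\eta_n-\sum_{i=1}^nd_i\,p_{n+1-i}.
\end{equation}
Let $Q_n=\max_{0\le j\le n}p_{j+1}/M_j$. By Lemma~\ref{lem:M}, the sum in~\eqref{eq:conv} is
\[
O\Bigl(Q_{n-1}\sum_{i=1}^nM_{i-1}M_{n-i}\Bigr)=O(Q_{n-1}M_{n-1}).
\]
As $M_{n-1}=o(M_n)$, we get $p_{n+1}/M_n\le C+Q_{n-1}/2$ for some constant $C$ and all large $n$. So $(Q_n)$ is bounded. Returning to~\eqref{eq:conv}, we find $p_{n+1}=e^{-2}M_n+O(M_{n-1})$, and Lemma~\ref{lem:M} completes the proof.
\end{proof}

\section{Alternating permutations}\label{sec:alt}

Let $\B_n$ be the set of permutations of size $n$ avoiding the vincular patterns $3$-$14$-$2$ and $3$-$41$-$2$. These are the inverses of twisted Baxter permutations. They are as numerous as the Baxter permutations, which avoid $3$-$14$-$2$ and $2$-$41$-$3$. Three problems on the alternating elements of $\B_n$ are posed in \cite[Section 6.4]{ABBGS}:
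\begin{enumerate}
\item to decide whether those starting with an ascent are sent bijectively, by extracting the entries in odd and in even positions, onto $\Av_{\lceil n/2\rceil}(312)\times\Av_{\lfloor n/2\rfloor}(231)$;
\item to count those starting with a descent;
\item to find a simple bijection with alternating Baxter permutations.
\end{enumerate}
Here $\Av_m(\tau)$ is the set of permutations of size $m$ avoiding the classical pattern $\tau$.

\subsection{Twin trees}

For a word $w$ with distinct entries, $\Min(w)$ is the unlabeled binary tree defined recursively as follows. Its root stands for the smallest entry, and its subtrees are those of the factors on either side of that entry. The tree $\Max(w)$ is defined likewise from the largest entry. We number the nodes in symmetric order, so that node $i$ stands for position $i$.

For $i<n$, node $i$ has a right child in $\Min(\sigma)$ exactly when $i$ is an ascent of $\sigma$, and in $\Max(\sigma)$ exactly when $i$ is a descent. Two binary trees with $n$ nodes are \emph{twin} if each node $i<n$ has a right child in exactly one of them. Dulucq and Guibert~\cite{DG} proved that $\sigma\mapsto(\Min(\sigma),\Max(\sigma))$ is a bijection from Baxter permutations of size $n$ onto pairs of twin trees with $n$ nodes.

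Suppose that the value $i+1$ lies to the left of $i$ in $\sigma$, and that both a smaller and a larger value lie between them. Exchanging $i$ and $i+1$ is then called a \emph{move}. By \cite[Section 4.3]{ABBGS}, $\B_n$ is the set of permutations that admit no move. The next lemma is due to Law and Reading~\cite{LR} and to Giraudo~\cite{Gir}, up to taking inverses. We include a short proof.

\begin{lemma}\label{lem:twin}
The map $\sigma\mapsto(\Min(\sigma),\Max(\sigma))$ is a bijection from $\B_n$ onto pairs of twin trees. Performing moves for as long as possible, in any order, defines a bijection $\rho$ from Baxter permutations onto $\B_n$ which preserves both trees.
\end{lemma}

\begin{proof}
In every interval of positions, a move leaves the positions of the minimum and of the maximum unchanged. So it preserves both trees. It also removes one inversion, so every sequence of moves ends in $\B_n$. Starting from Baxter permutations, we see that every twin pair is attained by an element of $\B_n$. The number of twin pairs is $|\B_n|$, so this element is unique.
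\end{proof}

\subsection{Valleys and peaks}

Let $n\ge2$ and let $\sigma$ be alternating. Each entry is either smaller than its neighbors (a \emph{valley}) or larger than them (a \emph{peak}); this includes the first and last entries. Let $\sigma_{\mathrm{val}}$ and $\sigma_{\mathrm{pk}}$ be the patterns formed by the valleys and by the peaks.

\begin{theorem}\label{thm:alt}
Fix $n\ge2$ and one of the two types of alternation, and let $v$ be the corresponding number of valleys. The map $\sigma\mapsto(\sigma_{\mathrm{val}},\sigma_{\mathrm{pk}})$ is a bijection from the elements of $\B_n$ of that type onto $\Av_v(312)\times\Av_{n-v}(231)$.
\end{theorem}

\begin{proof}
We first verify the pattern avoidance, which was noted in~\cite{ABBGS} for one of the types. If the valleys contain $312$, there are two consecutive valleys $y,y'$ and a later valley $w$ with $y>w>y'$. Together with the peak between $y$ and $y'$, they form an occurrence of $3$-$41$-$2$. If the peaks contain $231$, there are two consecutive peaks $y,y'$ and an earlier peak $w$ with $y>w>y'$. Together with the valley between $y$ and $y'$, they again form an occurrence of $3$-$41$-$2$.

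By Lemma~\ref{lem:twin}, the elements of $\B_n$ of the given type correspond to pairs of binary trees chosen independently. In the first tree, the nodes $i<n$ with a right child are the valley positions. In the second, they are the peak positions.

In any binary tree and for any $i<n$, exactly one of the following holds: node $i$ has a right child, or node $i+1$ has a left child. The condition on the first tree therefore says exactly that all peak positions are leaves. Deleting these leaves gives a binary tree with $v$ nodes. This operation is a bijection onto all such trees: a tree with $v$ nodes has one free place for a leaf in each of the $v+1$ gaps of its symmetric order, and the type prescribes which gaps are filled. The deletion turns $\Min(\sigma)$ into $\Min(\sigma_{\mathrm{val}})$. Symmetrically, deleting the valley positions from the second tree is a bijection onto binary trees with $n-v$ nodes, and it turns $\Max(\sigma)$ into $\Max(\sigma_{\mathrm{pk}})$.

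Thus $\sigma\mapsto(\Min(\sigma_{\mathrm{val}}),\Max(\sigma_{\mathrm{pk}}))$ is a bijection onto all pairs of binary trees with $v$ and $n-v$ nodes. Finally, $\Min$ is a bijection from $\Av_m(312)$ onto binary trees with $m$ nodes, and so is $\Max$ from $\Av_m(231)$. Indeed, in both cases the avoidance means that, recursively, all entries to the left of the root are smaller than all entries to its right. The theorem follows.
\end{proof}

\begin{corollary}\label{cor:alt}
The map in problem~(1) is a bijection. For $n\ge2$, the number of alternating elements of $\B_n$ starting with a descent is $C_{\lfloor n/2\rfloor}C_{\lceil n/2\rceil}$, where $C_m$ is the $m$-th Catalan number. For either type of alternation, $\rho$ is a bijection from the alternating Baxter permutations of that type onto the alternating elements of $\B_n$ of that type.
\end{corollary}

\begin{proof}
The first two statements are the two cases of Theorem~\ref{thm:alt}. The third holds because $\rho$ preserves the tree $\Min$, and hence the descent set.
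\end{proof}

\end{document}
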